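\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}

\begin{document}

\title{Sharp asymptotics for the number of racks of order $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rack is a set with a binary operation whose right translations are automorphisms. Ashford and Riordan proved that there are $2^{(1/4+o(1))n^2}$ racks of order $n$, and Saki and Faghihi recently showed that all but a proportion $2^{-cn}$ of the isomorphism classes are $2$-reductive, for an unspecified $c>0$. We give asymptotic formulae for the numbers of racks and quandles, with the exact order of the error, and show that the proportion of classes of racks that are not $2$-reductive is asymptotic to $2^{-n}n\log_2 n$. More generally, for \emph{every} partition of $[n]$ into $k$ parts, we count the racks with these orbits up to a factor $1+3^{-k}2^{(\log n)^{O(1)}}$; the base $3$ is best possible. We also show that the number of connected racks of order $n$, up to isomorphism, is at most quasi-polynomial in $n$. The proof rests on a study of permutation groups generated by elements with few conjugates.
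\end{abstract}

\section{Introduction}

A \emph{rack} is a non-empty set $X$ with a binary operation $\triangleright$ such that
\begin{enumerate}
\item each of the maps $f_y\colon x\mapsto x\triangleright y$ is a permutation of $X$;
\item $(x\triangleright y)\triangleright z=(x\triangleright z)\triangleright(y\triangleright z)$ for all $x,y,z\in X$.
\end{enumerate}
Its \emph{order} is $|X|$, and it is a \emph{quandle} if $x\triangleright x=x$ for all $x$. The basic example is a union of conjugacy classes in a group, with $x\triangleright y=y^{-1}xy$. For the origins of these structures and their role in knot theory, see Joyce \cite{Joyce} and Fenn and Rourke \cite{FR}.

The maps $f_y$ generate the \emph{operator group} of the rack, whose orbits we call the \emph{orbits} of the rack.\footnote{Permutations act on the right, $f^g=g^{-1}fg$, and logarithms are to base $2$.} A rack is \emph{connected} if it has one orbit, and \emph{$2$-reductive} if its operator group is abelian. Every $2$-reductive rack is \emph{medial}, meaning that it satisfies $(x\triangleright y)\triangleright(z\triangleright w)=(x\triangleright z)\triangleright(y\triangleright w)$. We write $\cR_n$ and $\cQ_n$ for the sets of racks and quandles on $[n]$, and $\cR_n'$ and $\cQ_n'$ for the corresponding sets of isomorphism classes.

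Vojt\v{e}chovsk\'y and Yang \cite{VY} computed $|\cR'_n|$ and $|\cQ'_n|$ for $n\le13$, using work of Jedli\v{c}ka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio \cite{JPSZ} for the $2$-reductive case. Hulpke, Stanovsk\'y and Vojt\v{e}chovsk\'y \cite{HSV} listed the connected quandles of order at most $47$. Asymptotic enumeration began with Blackburn \cite{Blackburn}, who proved that $\log|\cR_n'|$ has order $n^2$ and is at least $n^2/4-O(n\log n)$. Ashford and Riordan \cite{AR} then showed that $|\cR_n|$ and $|\cR_n'|$ are both $2^{(1/4+o(1))n^2}$, and Ashford \cite{thesis} that a typical rack has $n-o(n)$ points in orbits of size two. The strongest result we know of is due to Saki and Faghihi \cite{SF}. Answering a question from \cite{VY}, they proved that for some $c>0$ and all large $n$, at most a proportion $2^{-cn}$ of the classes in $\cR'_n$ or $\cQ'_n$ have an orbit of size at least three.

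Our first result gives asymptotic formulae together with the exact order of their errors. For $\theta\in\{0,1,2\}$ put
\[
F_\theta(n)=\sum_{a+2b=n}\frac{2^{b(a+b-\theta)}}{a!\,b!},
\qquad
\eta_n=\Bigl(\frac{\sqrt3}{2}\Bigr)^{n}n^{1+\gamma}(\log n)^{1-2\gamma},
\]
where $a$ and $b$ are non-negative integers and $\gamma=\frac12\log3$.

\begin{theorem}\label{total}
As $n\to\infty$, each of the ratios
\[
\frac{|\cR_n'|}{F_0(n)},\qquad \frac{|\cQ_n'|}{F_1(n)},\qquad
\frac{|\cR_n|}{n!\,F_1(n)},\qquad \frac{|\cQ_n|}{n!\,F_2(n)}
\]
is $1+\Theta(\eta_n)$. In each of the four sets, the proportion of members having an orbit of size at least three is $\Theta(\eta_n)$.
\end{theorem}

The main terms could also be derived from \cite{SF} and Burnside's lemma, with an unspecified exponential error. Theorem \ref{total} shows that the constants $c$ for which the result of \cite{SF} holds are exactly those below $1-\gamma=0.2075\ldots$. Racks that fail to be $2$-reductive are much rarer than this, and we count them asymptotically.

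\begin{theorem}\label{nonred}
The proportion of classes in $\cR_n'$ that are not $2$-reductive is $(1+o(1))2^{-n}n\log n$, and the proportion in $\cQ_n'$ is $(2+o(1))2^{-n}n\log n$. Both statements remain true with `medial' in place of `$2$-reductive'.
\end{theorem}

The method is not confined to typical orbit sizes. For a partition $\cP$ of $[n]$, let $\cR_\cP$ be the set of racks whose orbits are the parts of $\cP$, and let $\cA_\cP$ consist of the $2$-reductive ones. Write
\[ \nu_d(q)=\sum_{q_1\cdots q_d=q}q_2q_3^2\cdots q_d^{d-1} \]
for the number of subgroups of index $q$ in $\mathbb Z^d$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold for every $n\ge3$ and every partition $\cP$ of $[n]$, with parts of sizes $n_1,\dots,n_k$.
\begin{enumerate}
\item We have $|\cA_\cP|=\prod_{j}(n_j-1)!\,\nu_k(n_j)$ and
\[ |\cA_\cP|\le|\cR_\cP|\le\bigl(1+3^{-k}2^{(\log n)^C}\bigr)|\cA_\cP|. \]
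If $k\ge2$, the same holds for quandles, with $\nu_{k-1}$ in place of $\nu_k$.
\item The racks in $\cR_\cP$ fall into at most $2^{(\log n)^C}(n_1\cdots n_k)^k$ isomorphism classes.
\end{enumerate}
\end{theorem}

Thus once there are $(\log n)^C$ orbits, whatever their sizes, almost all racks with these orbits are $2$-reductive and we have an asymptotic formula for their number. At the other extreme, the case $k=1$ shows that there are at most $2^{(\log n)^{O(1)}}$ connected racks of order $n$ up to isomorphism. In Section \ref{extremal} we show that the base $3$ cannot be increased and that $C$ must be at least $3$. We do not determine the best value of $C$.

Through three of the results quoted in Section \ref{quoted}, our proofs depend on the classification of finite simple groups.

\section{Group-theoretic representations of racks}\label{reps}

A family $(f_y)_{y\in X}$ of permutations of $X$ defines a rack precisely when $f_{yf_z}=f_y^{f_z}$ for all $y,z$. If $G$ is the operator group, it follows that
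\begin{equation}\label{equiv}
f_{yg}=f_y^g\qquad(y\in X,\ g\in G).
\end{equation}
From now on $n\ge3$ and $\ell=\lceil\log n\rceil+10$. Implied constants are absolute. We write $G^Y$ for the group induced by $G$ on an invariant set $Y$, and $G_x$ for the stabiliser of a point $x$.

\begin{definition}
An element of a group is \emph{light} if it has at most $n$ conjugates. A permutation group is \emph{tame} if it has degree at most $n$ and is generated by light elements.
\end{definition}

By \eqref{equiv}, if $G$ is the operator group of a rack of order $n$ and $Y$ is a union of orbits, then $G^Y$ is tame.

We first recall the description of $2$-reductive racks; compare \cite{JPSZ,VY}. To treat both cases together, we put $\epsilon=0$ when counting racks and $\epsilon=1$ when counting quandles.

\begin{lemma}\label{abelian}
The $2$-reductive racks (or quandles) with orbits $O_1,\dots,O_k$ correspond bijectively to the choices of a transitive action of $\mathbb Z^{k-\epsilon}$ on each $O_j$. There are $(q-1)!\,\nu_d(q)$ transitive actions of $\mathbb Z^d$ on a set of size $q$, and $\nu_d(q)$ up to relabelling. Moreover $\nu_d(q)\le q^d$, and $\nu_d(q)\ge q^{d-1}$ if $d\ge1$.
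\end{lemma}
\begin{proof}
If $G$ is abelian then, by \eqref{equiv}, $f_y$ takes a single value $g_i$ for $y\in O_i$. Conversely, any commuting permutations $g_1,\dots,g_k$ generating a group with these orbits define a rack. It is a quandle exactly when each $g_j$ acts trivially on $O_j$.

A transitive action of $\mathbb Z^d$ on $q$ points is determined up to relabelling by its kernel, which has index $q$, and is preserved by exactly $q$ relabellings. For a prime $p$ we have $\nu_d(p)=(p^d-1)/(p-1)\le p^d$, and the upper bound follows by descending through one prime factor of $q$ at a time. The lower bound is one term of the sum for $\nu_d(q)$.
\end{proof}

\begin{definition}
An orbit $O$ of a rack with operator group $G$ is \emph{plain} if $G^O$ is abelian and $f_y$ is the same for all $y\in O$. The \emph{core} of the rack is the union of the orbits that are not plain.
\end{definition}

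The core is empty if and only if the rack is $2$-reductive. If $O$ is plain, then \eqref{equiv} shows that $f_y$ is central in $G$ for $y\in O$, and that $f_z|_O$ depends only on the orbit of $z$, for every $z$. So, just as in Lemma \ref{abelian}, the restrictions of all the maps to $O$ are described by a transitive action of $\mathbb Z^{k-\epsilon}$.

Blackburn \cite{Blackburn} counts racks by first choosing the operator group and then choosing one map $f_y$ for each orbit, in the centraliser of $G_y$. We shall do the same on the core, but with a larger group that is cheaper to specify.

\begin{definition}
Let $G\le\Sym(X)$. A \emph{hull} of $G$ is a group $H$ with $G\le H\le\Sym(X)$ that has the same orbits as $G$ and satisfies $H^{O\cup O'}=G^{O\cup O'}$ for all orbits $O,O'$, not necessarily distinct.
\end{definition}

\begin{lemma}\label{centre}
Let $R$ be a rack of order $n$ with operator group $G$, whose core $B$ consists of $s\ge1$ orbits. Let $H$ be a hull of $G^B$, and write $\bar f_y=f_y|_B$. Then
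\begin{enumerate}
\item $\bar f_{yh}=\bar f_y^{\,h}$ for $y\in B$ and $h\in H$; in particular $\bar f_y\in C_H(H_y)$;
\item $\bar f_y\in Z(H)$ for $y\notin B$;
\item $|C_H(H_y)|\le n^{\log n}|Z(H)|$ for $y\in B$;
\item $|Z(H)|\le D_s^{-1}\prod_{O\subseteq B}|O|$, where $D_s=\max\{3,2^s\}$ and the product is over orbits.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $x,y\in B$ and $h\in H$, some $g\in G$ agrees with $h$ on the orbits of $x$ and $y$. The first of these contains $x\triangleright y$, so $(x\triangleright y)h=xh\triangleright yh$. This proves 1. If $y\notin B$ then $f_y|_O$ is central in $G^O=H^O$ for each orbit $O\subseteq B$, which proves 2.

It follows that every $\bar f_z$ is light in $H$. Starting from $H_y$, repeatedly adjoin a map $\bar f_z$ not yet in the group. After at most $\log n$ steps we have a group containing $H_yG^B=H$. Hence $Z(H)$ is the intersection of $C_H(H_y)$ with at most $\log n$ subgroups of index at most $n$ in $H$, proving 3.

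Let $Z=Z(H)$ and let $O\subseteq B$ be an orbit. The group $Z^O$ centralises a transitive group, so it is semiregular, with $d_O=|O|/|Z^O|$ orbits. By 1, the function $y\mapsto\bar f_y$ is constant on each of these.

Suppose that $d_O=1$. Then $G^O$ centralises the transitive abelian group $Z^O$, and so equals it. Also the maps $f_y$ with $y\in O$ agree on $B$, and they agree on every plain orbit. Thus $O$ is plain, a contradiction. So $d_O\ge2$.

Suppose next that $s=1$ and $d_B=2$. Then $\{\bar f_y:y\in B\}$ is a conjugacy class of size at most two, so its members commute. By 2 the group $G^B$ is abelian, and hence so is $G$, again a contradiction. As $|Z|\le\prod_O|Z^O|$, statement 4 follows.
\end{proof}

\section{Outline of the proof}

Lemma \ref{centre} says that, once a hull is known, each orbit in the core at least halves the number of choices for each of $k$ maps, apart from a small correction. Each such orbit therefore saves about $k$ bits. The following proposition says that describing a hull costs only $\ell^{O(1)}$ bits per orbit, however large the orbits are.

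\begin{proposition}\label{hulls}
Let $O_1,\dots,O_s$ be disjoint non-empty sets of total size at most $n$, and let $\Gamma=\prod_j\Sym(O_j)$. There is a family $\cH$ of at most $2^{s\ell^{O(1)}}$ subgroups of $\Gamma$ such that every tame group with orbits $O_1,\dots,O_s$ is conjugate in $\Gamma$ to a group having a hull in $\cH$.
\end{proposition}

The plan of revealing a little information and then counting the racks consistent with it comes from \cite{AR}; here a hull plays the part of that information.

A transitive tame group with no large alternating composition factor has order at most $2^{\ell^{O(1)}}$, and there are few such groups. Large alternating factors do occur, for example in the quandle of transpositions of $\Sym(m)$. In Section \ref{subgroups} we show that almost all of each such factor lifts to a subgroup. This gives a direct product $S$ of alternating groups inside $G$, such that each point and each light element depends on only a few letters of each factor.

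In Section \ref{determining} we write $G=\langle S,Q\rangle$, where $Q$ involves only a fixed small set of letters. The actions of $S$ and $Q$ on an orbit can be recovered from a transitive group of order at most $2^{\ell^{O(1)}}$. A chain argument then joins the orbits together and proves Proposition \ref{hulls}. The three theorems are deduced in Section \ref{counting}.

\section{Important subgroups of a tame group}\label{subgroups}

\subsection{Some permutation group theory}\label{quoted}

We use four known results. The first is due to Cameron \cite{Cameron}; the form below follows from Mar\'oti \cite[Theorem 1.1]{Maroti}.

\begin{theorem}\label{primitive}
If $L$ is a primitive group of degree $d\ge2$, then either $|L|\le d^{O(\log d)}$, or $\Alt(m)^r\le L\le\Sym(m)\wr\Sym(r)$ for some $m\ge5$ and $1\le r\le\log d$. \qed
\end{theorem}

\begin{theorem}[{see \cite[Theorem 5.2A]{DM}}]\label{index}
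Let $|\Omega|=m\ge10$ and $1\le r\le m/4$. Every subgroup of index less than $\binom mr$ in $\Alt(\Omega)$ contains $\Alt(\Omega\setminus\Delta)$ for some set $\Delta$ with $|\Delta|<r$. \qed
\end{theorem}

\begin{theorem}[Babai's Unaffected Stabilizer Theorem \cite{Babai}]\label{babai}
Let $G$ be a finite permutation group whose orbits have size at most $n$, and let $\pi\colon G\to\Sym(m)$ be a homomorphism with $\pi(G)\ge\Alt(m)$, where $m>\max\{8,2+\log n\}$. Let $Y$ be the set of points $x$ with $\pi(G_x)\ge\Alt(m)$. Then the image under $\pi$ of the pointwise stabiliser of $Y$ contains $\Alt(m)$. \qed
\end{theorem}

\begin{theorem}[see Pyber \cite{Pyber}]\label{groups}
Up to isomorphism, there are at most $2^{O((\log N)^3)}$ groups of order at most $N$. \qed
\end{theorem}

A group of order $N$ has at most $N^{\log N}$ subgroups, since each is generated by at most $\log N$ elements. Call a simple group \emph{large} if it is $\Alt(m)$ with $m\ge20\ell$.

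\begin{lemma}\label{factors}
A composition factor of a permutation group of degree at most $n$ is either large or of order at most $2^{O(\ell^2)}$.
\end{lemma}
\begin{proof}
An intransitive group is an extension of one group of smaller degree by another. A transitive imprimitive group is an extension of an intransitive group by a group of smaller degree. So by induction we may take the group to be primitive, and apply Theorem \ref{primitive}. In its second case, a composition factor is either $\Alt(m)$ or of order at most $2^rr!$.
\end{proof}

\begin{lemma}\label{order}
Let $\kappa\ge\ell$ and let $P$ be a transitive group of degree at most $n$. Suppose that $P$ is generated by elements with at most $2^\kappa$ conjugates, and that its non-abelian composition factors have order at most $2^\kappa$. Then $\log|P|=O(\kappa^2\ell^2)$, provided that the same bound $2^\kappa$ holds for all non-abelian simple sections of $P$; and this proviso is automatic.
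\end{lemma}
\begin{proof}
A simple section of $P$ is a section of a composition factor, which gives the last assertion. Take a maximal chain of blocks $\Delta_0\supset\dots\supset\Delta_h$ from the whole domain to a point, so that $h\le\ell$. Let $L_i$ be the primitive group induced by the stabiliser of $\Delta_{i-1}$ on the translates of $\Delta_i$ that it contains. Since $L_i$ is a section of $P$, Theorem \ref{primitive} gives $\log|L_i|=O(\kappa\ell)$.

Suppose that $H\le P$ is transitive on the translates of $\Delta_{i-1}$. Its orbits on the translates of $\Delta_i$ correspond bijectively to the orbits of the subgroup $H^*\le L_i$ induced by the stabiliser of $\Delta_{i-1}$ in $H$. If there are several orbits, one of the given generators fails to preserve one of them. Adjoining it to $H$ reduces their number, and so strictly enlarges $H^*$. Thus after at most $\log|L_i|$ steps $H$ is transitive on the translates of $\Delta_i$.

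Doing this for $i=1,\dots,h$, we find $d=O(\kappa\ell^2)$ of the generators that generate a transitive subgroup. Its centraliser in $P$ is semiregular and has index at most $2^{\kappa d}$, so $|P|\le n2^{\kappa d}$.
\end{proof}

\subsection{Supports}

For the rest of this section and the next, $G\le\Sym(X)$ is tame.

\begin{lemma}\label{top}
There are sets $\Omega_i$ of sizes $m_i\in[20\ell,n]$ and homomorphisms $\pi_i\colon G\to\Sym(\Omega_i)$, for $1\le i\le r$ with $r\ge0$, such that $\pi_i(G)\ge\Alt(\Omega_i)$, $\pi_j(\ker\pi_i)\ge\Alt(\Omega_j)$ whenever $i\ne j$, and $K=\bigcap_i\ker\pi_i$ has no large composition factor. (If $r=0$ then $K=G$.)
\end{lemma}
\begin{proof}
Fix a chief series of $G$. Suppose that a factor $E/D$ is a product of several copies of a large group $T$. Then some light element $f$ moves one of the copies to another. So $fD$ commutes with no non-trivial element of that copy, and has at least $|T|>n$ conjugates, which is impossible.

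Hence the large composition factors of $G$ are chief factors $E_i/D_i\cong\Alt(\Omega_i)$, which we number upwards. Comparing orders gives $m_i\le n$. Conjugation defines $\pi_i\colon G\to\operatorname{Aut}(E_i/D_i)=\Sym(\Omega_i)$, with $\pi_i(E_i)=\Alt(\Omega_i)$.

Let $i<j$. Then $E_i\le\ker\pi_j$, so $\pi_i(\ker\pi_j)\ge\Alt(\Omega_i)$. Also $E_i\ker\pi_i$ has index at most two in $G$, so $\pi_j(\ker\pi_i)=\pi_j(E_i\ker\pi_i)\ge\Alt(\Omega_j)$. Finally, $K\cap E_i\le D_i$ for each $i$, so intersecting the chief series with $K$ removes all the large factors.
\end{proof}

For $W\subseteq\Omega_i$ with $|W|\ge5$, regard $\Alt(W)$ as a subgroup of $\Sym(\Omega_i)$ and put $G_i(W)=\pi_i^{-1}(\Alt(W))$. If two normal subgroups of $G_i(W)$ map onto the perfect group $\Alt(W)$, then so does their commutator, and hence their intersection. We can therefore make the following definition.

\begin{definition}
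Let $N_i(W)$ be the smallest normal subgroup of $G_i(W)$ that $\pi_i$ maps onto $\Alt(W)$, and let $N_i=N_i(\Omega_i)$.
\end{definition}

These groups have the following properties.
\begin{itemize}
\item[(N1)] $N_i(W)^g=N_i(W\pi_i(g))$ for $g\in G$. In particular, $N_i$ is normal in $G$.
\item[(N2)] If $H\le G$ is normalised by $G_i(W)$ and $\pi_i(H)\ge\Alt(W)$, then $H\ge N_i(W)$.
\item[(N3)] $N_i(W)\le N_i(W')$ if $W\subseteq W'$, and $N_i\le\ker\pi_j$ if $i\ne j$.
\end{itemize}
Here (N1) holds by uniqueness, (N2) follows by considering $H\cap G_i(W)$, and (N3) follows from (N2) and Lemma \ref{top}.

Let $H\le G$ have index at most $n$. As $n<\binom{m_i}{\ell}$, Theorem \ref{index} provides a set $\Delta$ with $|\Delta|<\ell$ and $\Alt(\Omega_i\setminus\Delta)\le\pi_i(H)$. Such sets are closed under intersection, since the alternating groups on two overlapping sets of size at least three generate the alternating group on the union. Write $\sigma_i(H)$ for the smallest one, and note that $\sigma_i(H^g)=\sigma_i(H)\pi_i(g)$.

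For a point $x\in X$ and a light element $f\in G$, define the \emph{supports}
\[ \sigma_i(x)=\sigma_i(G_x),\qquad\sigma_i(f)=\sigma_i(C_G(f)). \]
Sets of this kind are attached to points in \cite{Babai}. As $\pi_i(f)$ centralises $\Alt(\Omega_i\setminus\sigma_i(f))$, it fixes every letter outside $\sigma_i(f)$.

\begin{lemma}\label{support}
If $|G:H|\le n$, then $N_i(\Omega_i\setminus\sigma_i(H))\le H$.
\end{lemma}
\begin{proof}
Put $W=\Omega_i\setminus\sigma_i(H)$. Let $G_i(W)$ act on the disjoint union of $X$ and the set of cosets of $H\cap G_i(W)$. This action is faithful, its orbits have size at most $n$, and the stabiliser of every coset maps onto $\Alt(W)$. By Theorem \ref{babai}, the kernel of the action on the cosets maps onto $\Alt(W)$. This kernel is normal in $G_i(W)$ and lies in $H$.
\end{proof}

\begin{lemma}\label{commute}
If $W,W'\subseteq\Omega_i$ are disjoint and have size at least five, then $N_i(W)$ centralises $N_i(W')$. If $i\ne j$, then $N_i$ centralises $N_j$.
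\end{lemma}
\begin{proof}
Since $G$ is tame, there is a light $f$ with $\pi_i(f)\ne1$.

For the first statement, we may assume by (N3) and symmetry that $W'=\Omega_i\setminus W$ and $|W|\ge\ell$. Let $L$ be generated by the conjugates $f'$ of $f$ with $\sigma_i(f')\subseteq W$. Then $L$ is normalised by $G_i(W)$. Its image is a non-trivial subgroup of $\Sym(W)$ normalised by $\Alt(W)$, and so contains $\Alt(W)$. Thus $N_i(W)\le L$ by (N2). By Lemma \ref{support} and (N3), every $f'$ centralises $N_i(W')$, as required.

For the second, let $E=N_j(\Omega_j\setminus\sigma_j(f))$. This group is centralised by $f$, and is normalised by $N_i$ by (N1) and (N3). So $C_{N_i}(E)$ is normal in $N_i$ and contains $f^{-1}f^g$ for all $g\in N_i$. Its image under $\pi_i$ is therefore non-trivial, and so equals $\Alt(\Omega_i)$. The smallest normal subgroup of $N_i$ with this image is normal in $G$, by uniqueness, and hence is $N_i$ itself. Thus $N_i$ centralises $E$. Now $C_G(N_i)$ is a normal subgroup of $G$ with non-trivial image under $\pi_j$, so it contains $N_j$ by (N2).
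\end{proof}

\subsection{The subgroup $S$}

Identify $\Omega_i$ with a copy of $[m_i]$. Let $W_i$ be obtained from $\Omega_i$ by deleting the first $\ell$ or $\ell+1$ letters, so that $|W_i|$ is odd. The next proof adapts the classical fact that two permutations whose supports meet in one point have a $3$-cycle as their commutator.

\begin{proposition}\label{split}
For each $i$ there is a subgroup $S_i\le N_i$ that $\pi_i$ maps isomorphically onto $\Alt(W_i)$, such that
\begin{equation}\label{localS}
S_i\cap G_i(W')\le N_i(W')\quad\text{whenever $W'\subseteq W_i$ and $|W'|\ge\ell+4$.}
\end{equation}
Moreover, some element of $N_i$ with at most $n^4$ conjugates in $G$ is mapped by $\pi_i$ to a $3$-cycle.
\end{proposition}
\begin{proof}
We drop the index $i$. Fix $w_0\in W$, and let $N(W)$ act on the set $\Xi$ of right cosets of $N(W\setminus\{w_0\})$. The map $N(W\setminus\{w_0\})g\mapsto w_0\pi(g)$ divides $\Xi$ into fibres $\Xi_w$, for $w\in W$, which are permuted according to $\pi$. By (N1), every point of $\Xi_w$ has stabiliser $N(W\setminus\{w\})$. So for $W'\subseteq W$, the group $N(W')$ fixes pointwise every fibre over $W\setminus W'$.

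We first show that this action is faithful. Its kernel is $Y=\bigcap_{w\in W}N(W\setminus\{w\})$. By Lemma \ref{commute}, $C_G(Y)$ contains $N((\Omega\setminus W)\cup\{w\})$ for each $w\in W$, so $\pi(C_G(Y))\ge\Alt(\Omega)$. Given $x\in X$, we have $|\sigma(x)|<|\Omega\setminus W|$, so there is $g\in C_G(Y)$ with $W\pi(g)\cap\sigma(x)=\emptyset$. Then
\[ Y=Y^g\le N(W\pi(g))\le G_x \]
by Lemma \ref{support}. As $x$ was arbitrary, $Y=1$.

Next we construct a lift of a $3$-cycle. Take $V\subseteq W$ of size $\ell$, and a light $f$ with $\pi(f)\ne1$ and $\sigma(f)\subseteq V$. Choose $g\in N(V)$ such that $\pi(g)$ and $\pi(f)$ do not commute, and put $\alpha=f^{-1}f^g$. Since $f$ normalises $N(V)$, we have $\alpha\in N(V)$. Let $w$ be a letter moved by $\pi(\alpha)$. Take $V'\subseteq W$ of size five with $V\cap V'=\{w\}$, and $\beta\in N(V')$ such that $\pi(\beta)$ moves $w$. Put
\[ t=\alpha^{-1}\alpha^\beta\in N(V\cup V'). \]
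This is a product of four light elements, so it has at most $n^4$ conjugates in $G$.

Let $\tau$ be the permutation $\prod_{\xi\in\Xi_w}(\xi\ \ \xi\beta)$ of $\Xi$. It agrees with $\beta$ on the fibres over $V$, which contain all points moved by $\alpha$. Hence $\alpha^\beta=\alpha^\tau$ on $\Xi$, and $t$ acts as
\[ \tau^\alpha\tau=\prod_{\xi\in\Xi_w}(\xi\alpha\ \ \xi\beta)(\xi\ \ \xi\beta). \]
So $t$ has order three, permutes three fibres cyclically, and fixes all other fibres pointwise. In particular, $\pi(t)$ is a $3$-cycle.

Write $W=\{w_0,\dots,w_{2h}\}$. Choose conjugates $t_1,\dots,t_h$ of $t$ in $N(W)$ with $\pi(t_j)=(w_0\ w_{2j-1}\ w_{2j})$, and let $S=\langle t_1,\dots,t_h\rangle$. Then $\pi(S)=\Alt(W)$. For $\xi\in\Xi_{w_0}$, the set $\{\xi,\xi t_j,\xi t_j^2:1\le j\le h\}$ is $S$-invariant and meets each fibre exactly once. These sets cover $\Xi$. Hence $S\cap\ker\pi$ acts trivially on $\Xi$, and so is trivial.

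Finally, $t_1$ lies in $N(V'')$ for some $V''\subseteq W$ of size $\ell+4$. So for $W'$ as in \eqref{localS}, the group $S\cap N(W')$ contains an $S$-conjugate of $t_1$. It is thus a non-trivial normal subgroup of the simple group $S\cap G(W')\cong\Alt(W')$, and \eqref{localS} follows.
\end{proof}

Let $S=S_1\cdots S_r$. By Lemma \ref{commute} and (N3) this is a direct product, which we identify with $\prod_i\Alt(W_i)$. From now on $\Omega$ is the disjoint union of the sets $\Omega_i$, and $\sigma(\cdot)=\bigcup_i\sigma_i(\cdot)$. For $V\subseteq\Omega$ put $S_{(V)}=\prod_i\Alt(W_i\setminus V)$. Lemma \ref{support} and \eqref{localS} show that, for each $x\in X$ and each light $f$,
\begin{equation}\label{fixes}
S_{(\sigma(x))}\text{ fixes }x\qquad\text{and}\qquad S_{(\sigma(f))}\text{ centralises }f.
\end{equation}

\section{Determining a hull}\label{determining}

\subsection{The local part of an orbit}

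Let $U\subseteq\Omega$ consist of the first $3\ell$ letters of each $\Omega_i$, and $U^+$ of the first $12\ell$. Define
\[ Q=\langle f: f\text{ is light and }\sigma(f)\subseteq U\rangle,\qquad A=\prod_i\Alt(W_i\cap U^+)\le S, \]
and for an orbit $O$ of $G$ put
\[ O^*=\{x\in O:\sigma(x)\subseteq U^+\}. \]
A support has fewer than $\ell$ letters in each $\Omega_i$, and $\Omega_i\setminus W_i\subseteq U$. So any support can be moved into $U$ by an element of $S$, and into $U^+$ by an element of $S_{(U)}$. Together with \eqref{fixes}, this gives
\begin{equation}\label{SQ}
G=\langle S,Q\rangle,\qquad[Q,S_{(U)}]=1,\qquad O=O^*S_{(U)}.
\end{equation}
Let $I=I(O)$ be the set of $i$ for which $\sigma_i(x)\ne\emptyset$; this does not depend on $x\in O$. If $i\notin I$, then $N_i$ acts trivially on $O$ by Lemma \ref{support}. Let $G^*$ be the subgroup of $G$ preserving $U^+\cap\Omega_i$ for each $i\in I$. It contains $K$, $Q$ and $A$, and it preserves $O^*$.

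\begin{lemma}\label{local}
We have $|I|\le\ell$. The group $P$ induced by $G^*$ on $O^*$ is transitive, and $|Q^O|\le|P|\le2^{\ell^{O(1)}}$.
\end{lemma}
\begin{proof}
Fix $x\in O$. For each $I'\subseteq I$, some element of $\prod_{i\in I'}N_i$ changes $\sigma_i(x)$ for exactly the indices $i\in I'$. Hence $2^{|I|}\le n$.

Let $x,y\in O^*$ and take $g\in G$ with $xg=y$. For $i\in I$, both $U^+\cap\Omega_i$ and its image under $\pi_i(g)$ contain $\sigma_i(y)$. So some $h_i\in N_i(\Omega_i\setminus\sigma_i(y))$ takes the second set to the first. Each $h_i$ fixes $y$, so $g\prod_ih_i$ is an element of $G^*$ taking $x$ to $y$. Thus $P$ is transitive.

We now check the hypotheses of Lemma \ref{order}. Right cosets of $G^*$ correspond to choices of a $12\ell$-subset of $\Omega_i$ for each $i\in I$. Any such subset is the image of $U^+\cap\Omega_i$ under a product of at most $12\ell$ three-cycles. By the last part of Proposition \ref{split} and (N3), each coset therefore contains a product of at most $12\ell^2$ elements having at most $n^4$ conjugates each. By Schreier's lemma, $G^*$ is generated by elements $ufv^{-1}$, where $u,v$ are such representatives and $f$ is light. These have at most $2^{O(\ell^3)}$ conjugates, and so do their images in $P$.

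The kernel of the action of $G^*$ on $O^*$ contains $N_i(\Omega_i\setminus U^+)$ for $i\in I$, and $N_i$ for $i\notin I$. Hence $P/K^{O^*}$ is a section of $\Sym(12\ell)^{|I|}\times(\mathbb Z/2)^r$. By Lemmas \ref{top} and \ref{factors}, applied to $K$, all composition factors of $P$ have order at most $2^{O(\ell^2)}$. Lemma \ref{order}, with $\kappa=O(\ell^3)$, gives the bound on $|P|$.

Finally, by \eqref{SQ}, an element of $Q$ fixing $O^*$ pointwise fixes $O$ pointwise. So $|Q^O|=|Q^{O^*}|\le|P|$.
\end{proof}

As abstract groups, $S$ and $A$ depend only on the sequence $(m_1,\dots,m_r)$. The next lemma shows that what happens on $O^*$ determines what happens on $O$.

\begin{lemma}\label{extend}
Let $G$ and $\tilde G$ be tame groups with the same sequence $(m_1,\dots,m_r)$, and let $O$ and $\tilde O$ be orbits of these groups. Suppose that a bijection $\phi\colon O^*\to\tilde O^*$ commutes with $A$ and carries $Q^{O^*}$ to $\tilde Q^{\tilde O^*}$. Then $\phi$ extends to a bijection $O\to\tilde O$ that commutes with $S$ and carries $Q^O$ to $\tilde Q^{\tilde O}$.
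\end{lemma}
\begin{proof}
We claim that for $x,y\in O^*$ and $g\in S$,
\begin{equation}\label{iff}
xg=y\quad\Longleftrightarrow\quad x\phi g=y\phi.
\end{equation}
Let $V\subseteq U^+$ be the union of the supports of $x$, $y$, $x\phi$ and $y\phi$. Then $|V\cap W_i|<4\ell$, while $|U^+\cap W_i|\ge11\ell-1$. So there is $h\in S_{(V)}$ with $Vgh\subseteq U^+$, and there is $\alpha\in A$ agreeing with $gh$ on $V$. Thus $g\in S_{(V)}\alpha S_{(V)}$. By \eqref{fixes}, $S_{(V)}$ fixes all four points, so we may replace $g$ by $\alpha$ on both sides of \eqref{iff}. The claim now follows from the hypothesis.

By \eqref{iff} and \eqref{SQ}, the rule $xg\mapsto x\phi g$ extends $\phi$ to a well-defined bijection $O\to\tilde O$ commuting with $S$. Suppose that $q\in Q$ and $\tilde q\in\tilde Q$ satisfy $q\phi=\phi\tilde q$ on $O^*$. For $x\in O^*$ and $h\in S_{(U)}$, \eqref{SQ} gives
\[ (xh)q\phi=xqh\phi=xq\phi h=x\phi\tilde qh=(xh)\phi\tilde q. \]
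So $q\phi=\phi\tilde q$ on all of $O$.
\end{proof}

\subsection{Proof of Proposition \ref{hulls}}

\begin{proof}[Proof of Proposition \ref{hulls}]
Let $G$ be tame with orbits $O_1,\dots,O_s$. We reveal a hull in three steps.

First reveal $(m_1,\dots,m_r)$. As $N_i\ne1$, each $i$ belongs to some $I(O_j)$, and so $r\le s\ell$. There are thus at most $(n+1)^{s\ell}$ possibilities.

Next, for each orbit $O$, reveal the set $I$, the abstract group $P$, a point stabiliser in $P$, the subgroup $Q^{O^*}$ of $P$, and the homomorphism $A\to P$. This homomorphism is trivial on the factors with $i\notin I$, so it is given by the images of at most $2\ell$ generators. By Lemma \ref{local} and Theorem \ref{groups}, there are at most $2^{\ell^{O(1)}}$ possibilities for each orbit. By Lemma \ref{extend}, these data determine the action of $S$ on $O$ and the group $Q^O$, up to simultaneous conjugation in $\Sym(O)$. After conjugating $G$ in $\Gamma$, we may assume that on each orbit they equal a representative chosen in advance. So we now know the subgroup $S$ of $\Gamma$ and the group $\Pi=\prod_jQ^{O_j}$, and $\log|\Pi|\le s\ell^{O(1)}$.

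Finally, for $i,j\in[s]$ let $\Pi_{ij}$ be the subgroup of $\Pi$ consisting of the elements whose restriction to $O_i\cup O_j$ lies in $Q^{O_i\cup O_j}$. Put $\hat Q=\bigcap_{i,j}\Pi_{ij}$. A strictly decreasing chain of subgroups of $\Pi$ has at most $\log|\Pi|$ steps, so $\hat Q$ is the intersection of at most $\log|\Pi|$ of the groups $\Pi_{ij}$. Each of these is specified by the pair $(i,j)$ and a subgroup of $Q^{O_i}\times Q^{O_j}$, for which there are at most $2^{\ell^{O(1)}}$ choices. Hence there are at most $2^{s\ell^{O(1)}}$ possibilities for $\hat Q$.

We have $Q\le\hat Q$, and these groups induce the same group on each $O_i\cup O_j$. Since $G=\langle S,Q\rangle$, the group $\langle S,\hat Q\rangle$ is a hull of $G$. Let $\cH$ consist of all the groups obtained in this way.
\end{proof}

\section{Racks with a given core}\label{counting}

\subsection{Proof of Theorem \ref{main}}

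Fix a partition $\cP=\{O_1,\dots,O_k\}$ of $[n]$, with $|O_j|=n_j$. Recall that $D_s=\max\{3,2^s\}$.

\begin{proposition}\label{list}
Let $J\subseteq[k]$ have size $s\ge1$, and let $B=\bigcup_{j\in J}O_j$. There is a list of at most
\[ 2^{s\ell^{O(1)}}D_s^{-k}\prod_{j\in J}n_j^k \]
families of permutations of $B$ with the following property. Every rack in $\cR_\cP$ with core $B$ can be relabelled within the orbits $O_j$, $j\in J$, so that $(f_y|_B)_{y\in[n]}$ is on the list.
\end{proposition}
\begin{proof}
The group $G^B$ is tame, so after relabelling it has a hull $H$ in the family given by Proposition \ref{hulls}. Fix points $y_j\in O_j$. By Lemma \ref{centre}, the family $(f_y|_B)$ is determined by $H$ and the $k$ maps $f_{y_j}|_B$. By the same lemma, these maps can be chosen in at most
\[ n^{s\log n}|Z(H)|^k\le n^{s\log n}D_s^{-k}\prod_{j\in J}n_j^k \]
ways.
\end{proof}

We shall sum over $s$ using the inequality
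\begin{equation}\label{sums}
\sum_{s=2}^k2^{Ls}D_s^{-k}=4^{-k}2^{2L}\sum_{s=2}^k2^{(L-k)(s-2)}\le4^{-k}\,k\,2^{2L+L^2},
\end{equation}
which holds for all $L\ge0$.

\begin{proof}[Proof of Theorem \ref{main}]
The formula for $|\cA_\cP|$ is Lemma \ref{abelian}. A rack with core $B$ is determined by $(f_y|_B)_{y\in[n]}$ together with a transitive action of $\mathbb Z^{k-\epsilon}$ on each plain orbit. So the number of racks (or quandles) with orbit partition $\cP$ and core $B$ is at most
\begin{equation}\label{labelled}
2^{s\ell^{O(1)}}D_s^{-k}\prod_{j\in J}n_j!\,n_j^k\prod_{j\notin J}(n_j-1)!\,\nu_{k-\epsilon}(n_j).
\end{equation}
Relabelling within a plain orbit changes only the action on that orbit, so they fall into at most
\begin{equation}\label{unlabelled}
2^{s\ell^{O(1)}}D_s^{-k}\prod_{j\in J}n_j^k\prod_{j\notin J}\nu_{k-\epsilon}(n_j)
\end{equation}
isomorphism classes.

When $k-\epsilon\ge1$ we have $n_j!\,n_j^k\le n^3(n_j-1)!\,\nu_{k-\epsilon}(n_j)$. There are at most $n^s$ sets $J$ of size $s$. Hence at most $2^{Ls}D_s^{-k}|\cA_\cP|$ of the racks have $s$ orbits in their core, for some $L=\ell^{O(1)}$, and likewise for quandles. Adding the term $s=1$ to \eqref{sums} proves part 1. Part 2 follows in the same way from \eqref{unlabelled}, Lemma \ref{abelian} and the bound $\nu_k(q)\le q^k$.
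\end{proof}

\subsection{Some preparatory estimates}

We handle the four sets in Theorem \ref{total} together. For $\cR_n'$ and $\cQ_n'$, the \emph{mass} of a collection of racks or quandles is its number of isomorphism classes, and we put $\theta=\epsilon$. For $\cR_n$ and $\cQ_n$, the mass is the number of members on $[n]$ divided by $n!$, and we put $\theta=\epsilon+1$. The \emph{type} of a rack is the multiset $\lambda=\{n_1,\dots,n_k\}$ of its orbit sizes. We write $a$ and $b$ for the numbers of parts of $\lambda$ equal to one and two.

The actions on $b'$ plain orbits of size two are recorded by a $k\times b'$ binary matrix, whose $(i,j)$ entry says whether the maps indexed by $O_i$ swap the points of $O_j$. For quandles the diagonal entries are zero. We use the following standard estimate, which also appears in \cite{SF}.
\begin{itemize}
\item[($*$)] A permutation of the $k$ indices that preserves the set of column indices and moves $u$ indices fixes at most a proportion $2^{-u(b'-1)/2}$ of all binary matrices of this shape, or of those with zero diagonal.
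\end{itemize}
Indeed, such a permutation moves at least $u(b'-1)$ off-diagonal positions.

For a type $\lambda$ and $D\in\{1,3,4\}$, put
\[ w(\lambda,D)=\frac1{b!}\Bigl(\frac{n_1\cdots n_k}{D}\Bigr)^{k-\theta},\qquad
\delta(\lambda,D)=\log D+\sum_j(n_j-1-\log n_j). \]

\begin{lemma}\label{mass}
The racks of type $\lambda$ with no orbit, one orbit, or at least two orbits in their core have mass at most $2^{\ell^{O(1)}}w(\lambda,D)$, where $D=1$, $3$ or $4$ respectively.
\end{lemma}
\begin{proof}
In the labelled cases, there are at most $n!/(b!\prod_jn_j!)$ partitions of type $\lambda$. The result follows from Lemma \ref{abelian}, \eqref{labelled} and \eqref{sums}, using $\nu_d(q)\le q^d$ and $n_j^k\le n^2n_j^{k-\theta}$.

In the unlabelled cases the same calculation, with \eqref{unlabelled}, gives the bound without the factor $1/b!$. To gain this factor, fix $\cP$ and $J$, allowing $J=\emptyset$, and let $b'\ge b-s$ be the number of plain orbits of size two. Before relabelling within orbits, permute these $b'$ orbits so that the $b'\times b'$ matrix of their actions on each other is a fixed representative of its class under simultaneous permutation of rows and columns. By ($*$) and Burnside's lemma, the representatives form a proportion at most
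\[ \frac1{b'!}\Bigl(1+\sum_{u=2}^{b'}(b')^u2^{-u(b'-1)/2}\Bigr)=O\Bigl(\frac1{b'!}\Bigr)=O\Bigl(\frac{n^s}{b!}\Bigr) \]
of the matrices. So the bound $2^{b'(k-\epsilon)}$ for the actions on these orbits may be multiplied by $O(n^s/b!)$. The factor $n^s$ is absorbed in $2^{s\ell^{O(1)}}$.
\end{proof}

\begin{lemma}\label{tail}
Let $0\le\delta_0\le3$ and $D\in\{1,3,4\}$. For large $n$, the sum of $w(\lambda,D)$ over the types $\lambda$ of order $n$ with $\delta(\lambda,D)\ge\delta_0$ is at most $2^{-\delta_0n/2+O(\ell^2)}F_\theta(n)$.
\end{lemma}
\begin{proof}
Write $\delta=\delta(\lambda,D)$, $N=n-\theta$ and $x=k-\theta-(N-\delta)/2$. Then
\[ \log\bigl(b!\,w(\lambda,D)\bigr)=(k-\theta)(n-k-\delta)=(N-\delta)^2/4-x^2. \]
Let $m$ be the sum of the parts of size at least three. As $q-1-\log q\ge q/8$ for $q\ge3$, we have $m\le8\delta$. Hence $b\ge n-k-m\ge N/2-|x|-8\delta$.

The term of $F_\theta(n)$ with $b_0=\lfloor n/2\rfloor$ pairs gives
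\begin{equation}\label{lower}
F_\theta(n)\ge2^{N^2/4-1}/b_0!.
\end{equation}
Also $b_0!/b!\le n^{1+|x|+8\delta}$ and $|x|\log n-x^2\le\ell^2$. Therefore
\[ 4^m\,w(\lambda,D)\le2^{-\delta n/2+\delta^2/4+c(\delta\ell+\ell^2)}F_\theta(n) \]
for an absolute constant $c$. The exponent is convex in $\delta$, and $\delta_0\le\delta\le n+1$. For large $n$ its maximum on this interval is at $\delta_0$. There are at most $n2^m$ types with a given value of $m$, so $\sum_\lambda4^{-m}\le2n$, and the result follows.
\end{proof}

For $a+2b=n$, write $T(a)=2^{b(a+b-\theta)}/(a!\,b!)$, so that $F_\theta(n)=\sum_aT(a)$.

\begin{lemma}\label{moments}
As $n\to\infty$, we have
\begin{gather*}
\sum_aaT(a)\sim F_\theta(n)\log n,\qquad F_\theta(n-2)\sim2^{\theta-n}nF_\theta(n),\\
\Bigl(\frac{\sqrt3}2\Bigr)^n\sum_aab\,3^{a/2}T(a)=\Theta\bigl(\eta_nF_\theta(n)\bigr).
\end{gather*}
\end{lemma}
\begin{proof}
The ratio
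\[ \rho(a)=\frac{T(a+2)}{T(a)}=\frac{2^{\theta-a-1}\,b}{(a+1)(a+2)} \]
falls by a factor of at least four when $a$ increases by two. Let $a_0$ be the least $a\equiv n\pmod 2$ with $\rho(a)\le1$. Then $a_0\sim\log n$ and $2^{a_0}=\Theta(n/(\log n)^2)$, and $T(a_0\pm2j)\le2^{-j(j-1)}T(a_0)$ for $j\ge0$.

This gives the first statement, and also $\sum_abT(a)\sim nF_\theta(n)/2$. Since
\begin{equation}\label{shift}
(b-1)(a+b-1-\theta)=b(a+b-\theta)-n+\theta+1,
\end{equation}
we have $F_\theta(n-2)=2^{\theta+1-n}\sum_abT(a)$, which gives the second. The sum in the third is $\Theta(a_0n\,3^{a_0/2}F_\theta(n))$, and $3^{a_0/2}=2^{\gamma a_0}=\Theta(n^\gamma(\log n)^{-2\gamma})$.
\end{proof}

\subsection{Proofs of Theorems \ref{total} and \ref{nonred}}

\begin{proof}[Proof of Theorem \ref{total}]
Consider first the $2$-reductive racks with $a$ orbits of size one, $b$ of size two, $c\in\{0,1\}$ of size three, and no others. Put $k=a+b+c$. We claim that if $b\ge n/3$, their mass is
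\begin{equation}\label{term}
\bigl(1+O(n^22^{-n/3})\bigr)\frac{2^{b(k-\theta)}}{a!\,b!}\Bigl(\frac{3^{k-\theta}}2\Bigr)^c.
\end{equation}
In the labelled cases this follows directly from Lemma \ref{abelian}, since $\nu_d(2)=2^d-1$ and $\nu_d(3)=(3^d-1)/2$.

In the unlabelled cases, the isomorphism classes are the orbits of $\Sym(a)\times\Sym(b)$ on the $\nu_{k-\epsilon}(2)^b\nu_{k-\epsilon}(3)^c$ tuples of kernels. Such a tuple consists of a binary matrix with no zero column and, if $c=1$, one further kernel. Almost all the matrices have no zero column. So by ($*$), the proportions of tuples fixed by the non-identity permutations sum to
\[ O\Bigl(\sum_{u\ge2}n^u2^{-u(b-1)/2}\Bigr)=O(n^22^{-n/3}). \]
Burnside's lemma gives \eqref{term}. The same estimate shows that, in all but a proportion $O(n^22^{-n/3})$ of these classes, every automorphism preserves every orbit.

If $b<n/3$ then $bk\le2n^2/9$. Both the mass and the main term of \eqref{term} are then at most $2^{2n^2/9+O(n)}$, which is negligible by \eqref{lower}.

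A rack whose orbits have size at most two is $2$-reductive. Summing \eqref{term} with $c=0$, these racks have mass $(1+o(\eta_n))F_\theta(n)$. For $c=1$, write the numbers of orbits of sizes one and two as $a-1$ and $b-1$, so that $a+2b=n$. By \eqref{shift}, the main term of \eqref{term} becomes
\[ \frac{2^\theta}{3^{1+\theta}}\Bigl(\frac{\sqrt3}2\Bigr)^nab\,3^{a/2}\,T(a). \]
By Lemma \ref{moments}, these terms sum to $\Theta(\eta_nF_\theta(n))$.

Every remaining rack has two orbits of size three, an orbit of size at least four, or a non-empty core. In each case $\delta(\lambda,D)\ge4/5$, with $D$ as in Lemma \ref{mass}. By Lemmas \ref{mass} and \ref{tail}, these racks have mass at most $2^{-2n/5+o(n)}F_\theta(n)=o(\eta_nF_\theta(n))$.
\end{proof}

Almost all racks that are not $2$-reductive turn out to arise as follows.

\begin{construction}\label{blow}
Take a $2$-reductive rack of order $n-2$ with an orbit $\{p\}$, and replace $p$ by a set $B$ of three points. For $z\notin B$, extend $f_z$ by the identity on $B$. For $y\in B$, let $f_y$ act as $f_p$ outside $B$, and as the transposition fixing $y$ on $B$.
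\end{construction}

The maps $f_z$ with $z\notin B$ commute with all the maps and depend only on the orbit of $z$. From this it is immediate that the result is a rack with core $B$. It is a quandle exactly when the original rack is. If $n>3$ it is not medial: for $x=y\in B$, $w\in B\setminus\{x\}$ and $z\notin B$, the two sides of the medial law are $x$ and $w$.

\begin{proof}[Proof of Theorem \ref{nonred}]
Here $\theta=\epsilon$. A rack that is not $2$-reductive has an orbit of size at least three in its core $B$. If $B$ contains at least two orbits, then $\delta(\lambda,4)\ge4-\log3>12/5$. If $B$ is a single orbit of size at least four, then $\delta(\lambda,3)\ge1+\log3>12/5$. By Lemmas \ref{mass} and \ref{tail}, these two cases give at most $2^{-6n/5+o(n)}F_\theta(n)$ classes.

Otherwise $|B|=3$ and $G^B=\Sym(B)$. For $z\notin B$, the map $f_z|_B$ is central and so trivial. The maps $f_y|_B$ with $y\in B$ are conjugate and generate $\Sym(B)$, so they are non-trivial. Each centralises the stabiliser of $y$, and so is the transposition fixing $y$. Thus the rack arises from Construction \ref{blow}. Collapsing the core to a point gives a bijection between these isomorphism classes and the isomorphism classes of $2$-reductive racks of order $n-2$ with a marked orbit of size one.

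By the proof of Theorem \ref{total}, all but an exponentially small proportion of the classes of order $n-2$ have orbits of size at most two and no automorphism that moves an orbit. Such a class can be marked in exactly $a$ ways, and any class in at most $n$ ways. By \eqref{term} and Lemma \ref{moments}, the number of marked classes is
\[ (1+o(1))F_\theta(n-2)\log n=(2^\theta+o(1))\,2^{-n}n\log n\cdot F_\theta(n). \]
With Theorem \ref{total}, this gives the stated proportions. Since $2$-reductive racks are medial and those from Construction \ref{blow} are not, the proportions of non-medial classes have the same asymptotics.
\end{proof}

\section{Two extremal examples}\label{extremal}

We finish by showing that neither factor in the error term of Theorem \ref{main} can be improved in kind.

Suppose first that $\cP$ has a part $B$ of size three. This part contributes a factor $2\nu_k(3)=3^k-1$ to $|\cA_\cP|$. So Construction \ref{blow} gives exactly $|\cA_\cP|/(3^k-1)$ racks in $\cR_\cP$ with core $B$, and $|\cR_\cP|>(1+3^{-k})|\cA_\cP|$. Since $k$ may be linear in $n$, the base $3$ is best possible.

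The second example uses Higman's method of constructing many $p$-groups \cite{Higman}. Let $n=5^{3e}$. For an alternating bilinear map $\beta\colon\mathbb F_5^{2e}\times\mathbb F_5^{2e}\to\mathbb F_5^e$, let $E_\beta$ be the group on $\mathbb F_5^{2e}\times\mathbb F_5^e$ with product
\[ (u,v)(u',v')=(u+u',\,v+v'+\beta(u,u')). \]
The map $\tau\colon(u,v)\mapsto(2u,4v)$ is an automorphism fixing only the identity $1$, and $x\triangleright y=((xy^{-1})\tau)y$ defines a quandle $R_\beta$. As $y\mapsto(y^{-1}\tau)y$ is a bijection, the maps $f_1^{-1}f_y$ are exactly the right translations of $E_\beta$. Hence $R_\beta$ is connected, and any isomorphism $R_{\beta'}\to R_\beta$ is a group isomorphism followed by a right translation.

Commutators in $E_{\beta'}$ are given by $(0,2\beta'(u,u'))$. So the images in $E_\beta$ of the $3e$ standard basis vectors determine both $\beta'$ and the group isomorphism. For each $\beta$ there are therefore at most $n^{3e+1}$ pairs consisting of a map $\beta'$ and an isomorphism $R_{\beta'}\to R_\beta$. It follows that the number of connected quandles on $[n]$ is at least
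\[ n!\,5^{e\binom{2e}2}n^{-3e-1}=n!\,2^{\Omega((\log n)^3)}. \]
When $k=1$ we have $|\cA_\cP|=(n-1)!$, so both parts of Theorem \ref{main} require $C\ge3$.

\end{document}
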